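\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\PP{\mathbb{P}}
\newcommand\AAA{\mathbb{A}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand{\tS}{{\widetilde S}}
\newcommand{\Atwo}{{\mathbf A}_2}
\newcommand{\Athree}{{\mathbf A}_3}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bc{\mathbf{c}}
\newcommand\bt{\mathbf{t}}
\newcommand\bv{\mathbf{v}}
\newcommand\bw{\mathbf{w}}
\newcommand\eps{\varepsilon}
\newcommand\cv[1]{\mathcal{#1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\setcounter{tocdepth}{1}

\title[Counting points on cubic surfaces via Vojta's inequality]
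{Counting points on singular cubic surfaces via Vojta's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Using Vojta's inequality, we prove the Manin--Peyre formula in the interior
  of the nef cone for all split cubic surfaces over $\QQ$ of types $\Atwo$ and
  $\Athree$. This gives the lower bound in Manin's conjecture for these
  surfaces, with Peyre's constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a cubic surface $S\subset\PP^3_\QQ$ with at most
$\mathbf{ADE}$-singularities, and suppose that it is split: all negative curves
on its minimal desingularization $\tS$ are defined over $\QQ$. Write $U$ for
the complement of the lines, $H$ for the Weil height, and
\begin{equation*}
  N_{U,H}(B):=|\{P\in U(\QQ)\mid H(P)\le B\}|.
\end{equation*}
Manin's conjecture \cite{FMT,BM}, as refined by Peyre \cite{Peyre95}, asserts
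that
\begin{equation}\label{eq:manin}
  N_{U,H}(B)\sim c_{S,H}B(\log B)^6
\end{equation}
with an explicit constant $c_{S,H}>0$.

This is known for particular surfaces of types $3\Atwo$ \cite{BT},
$\mathbf E_6$ \cite{BBD}, $\mathbf D_5$ \cite{BrD}, $2\Atwo+\mathbf A_1$
\cite{LB12}, $\mathbf A_5+\mathbf A_1$ \cite{BaD} and $\mathbf D_4$
\cite{LB14}, and a recent preprint \cite{Zhao} treats the type $4\mathbf A_1$.
All of them have total Milnor number at least four. For smooth split cubic
surfaces, conic bundles give the upper bound $O(B^{4/3+\eps})$ \cite{HB} and a
lower bound of the right order, though not with the right constant \cite{FLS}.

This article concerns the much milder types $\Atwo$ and $\Athree$. They have
fifteen and ten lines, and they move in families with two moduli and one
modulus, respectively. Those of type $\Athree$ are blow-ups of the quartic
surface of type $\Athree$ with five lines, the first of the surfaces studied by
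Derenthal and Frei \cite{DF1,DF2}.

\subsection{Results}
We use the following case of Vojta's main conjecture \cite{Vojta}.
\begin{itemize}
\item[(V)] \emph{Let $Y$ be a smooth projective variety over $\QQ$, $D$ a
  simple normal crossings divisor and $A$ a big divisor on $Y$, and $\eps>0$.
  For all $P\in Y(\QQ)$ outside some proper closed subset,}
  \begin{equation*}
    m_\infty(D,P)+h_{K_Y}(P)\le\eps h_A(P)+O(1),
  \end{equation*}
  \emph{where $m_\infty$ is the proximity function at the real place.}
\end{itemize}
A proof of Vojta's conjecture has been given in the recent preprint
\cite{OpenAI}, and it is applied to Manin's conjecture for compactifications of
groups in \cite{Groups}. We have not checked that proof, so we name (V) as a
hypothesis in our main results. It enters only through
Lemma~\ref{lem:covolume}.

Following Peyre \cite{Peyre21}, we record all the heights of a point at once. A
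choice of logarithmic Weil heights for a basis of $\Pic\tS\cong\ZZ^7$ defines a
map
\begin{equation*}
  \mathbf h:U(\QQ)\to(\Pic\tS)^\vee\otimes\RR .
\end{equation*}
The target carries the Lebesgue measure normalized by $(\Pic\tS)^\vee$, and it
contains the \emph{nef cone} $\cv N$, the dual of the effective cone. For a
cone $\cv K\subset\cv N$, let
\begin{equation*}
  \alpha(\cv K):=7\vol\{\bt\in\cv K\mid\langle\bt,-K_\tS\rangle\le1\}.
\end{equation*}
Let $\tau$ be the Tamagawa measure on $\tS(\mathbf A_\QQ)$ attached to $H$,
with convergence factors $(1-1/p)^7$. Then
$c_{S,H}=\alpha(\cv N)\tau(\tS(\mathbf A_\QQ))$.

\begin{theorem}\label{thm:main}
  Assume \textup{(V)}. Let $S$ be a split cubic surface over $\QQ$ with exactly
  one singular point, of type $\Atwo$ or $\Athree$. Let $\Sigma$ be a
  sufficiently large finite set of primes, and $\Phi$ a continuous function
  with compact support on $U(\RR)\times\prod_{p\in\Sigma}U(\QQ_p)$. Let $\cv K$
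  be a closed polyhedral cone such that $\cv K\smallsetminus\{0\}$ lies in the
  interior of $\cv N$. As $B\to\infty$, we have
  \begin{equation*}
    \sum_{\substack{P\in U(\QQ)\\H(P)\le B,\ \mathbf h(P)\in\cv K}}\Phi(P)
    =\left(\alpha(\cv K)\int\Phi\dd\tau+o(1)\right)B(\log B)^6 .
  \end{equation*}
\end{theorem}

For smooth weights and heights in a dyadic box, the error term saves a power of
the height (Proposition~\ref{prop:box}). Letting $\cv K$ increase to $\cv N$
and $\Phi$ to $1$, we obtain one half of \eqref{eq:manin}.

\begin{cor}\label{cor:main}
  Assume \textup{(V)}. For every split cubic surface $S$ over $\QQ$ of type
  $\Atwo$ or $\Athree$,
  \begin{equation*}
    \liminf_{B\to\infty}\frac{N_{U,H}(B)}{B(\log B)^6}\ge c_{S,H}.
  \end{equation*}
\end{cor}

We do not prove \eqref{eq:manin} itself. What is missing is an upper bound for
the points that lie close to a line at one of the places in
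$\Sigma\cup\{\infty\}$, or whose heights lie close to the boundary of $\cv N$.
The latter are the serious obstacle: our use of (V) costs a factor $B^\eps$,
and near the anticanonical ray we have no saving to pay for it.

\subsection{Methods}
The universal torsor method normally fixes most torsor coordinates and counts
the others as lattice points. For our surfaces, this fails on an open part of
$\cv N$. On a surface of type $\Atwo$, for example, all coordinates attached to
lines may have size about $B^{1/3}$. Every conic bundle then leaves us with
about $B^{4/3}$ lattices, almost all of which contribute nothing.

Our starting point is that $\tS$ has a fibration over $\PP^1$ with only two
fibres containing blown-up points off a section. Poisson summation along this
fibration produces a bilinear form in two exponential sums, one for each
special fibre. These are sums over roots of polynomial congruences, twisted by
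Dirichlet characters in type $\Athree$. The coordinates attached to the
$(-2)$-curves only dilate the frequencies, so an essentially sharp mean square
estimate saves a power of them.

Such an estimate amounts to a bound for the spacing of the roots; compare
\cite{FI} for untwisted quadratic roots. We derive it in
Section~\ref{sec:spacing} from a principle proved in Section~\ref{sec:vojta}: a
system of equations has essentially no more solutions in a box than its
linearizations. The principle follows by applying (V) to fibre powers, an idea
that goes back to Caporaso, Harris and Mazur \cite{CHM}.

The bilinear estimate fails when one coordinate in a special fibre is much
larger than the others. There we sum along a conic bundle and exchange the
components of its singular fibres. This carries the problem to another part of
$\cv N$, where the bilinear estimate applies.

\subsection{Notation}
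We assume (V) throughout. We put $\iota=0$ in type $\Atwo$ and $\iota=1$ in
type $\Athree$, and $r:=3-\iota$. We write $e(t):=\exp(2\pi it)$ and $\|t\|$
for the distance from $t$ to $\ZZ$, while $\mu$ and $\varphi$ are the functions
of M\"obius and Euler. From Section~\ref{sec:spacing} on, $\eps$ is an
arbitrarily small positive number that may change from line to line, and we use
the divisor bound without comment.

\section{Integral points and tangent lattices}\label{sec:vojta}

\begin{lemma}\label{lem:covolume}
  Let $V\subset\AAA^n_\QQ$ be an irreducible closed subvariety of positive
  dimension. There is a proper closed subset $Z\subset V$, containing the
  singular locus, with the following property. If
  $\bt\in\ZZ^n\cap(V\smallsetminus Z)$ and $R_i\ge\max\{1,|t_i|\}$, then the
  lattice $T_\bt V\cap\ZZ^n$ has covolume $\ll_V\max_iR_i$ for the norm
  $(\sum v_i^2/R_i^2)^{1/2}$.
\end{lemma}

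\begin{proof}
  We may assume that $V$ is geometrically irreducible and that
  $R_i=\max\{1,|t_i|\}$. Let $k:=\dim V$, and let $\Delta$ be the boundary of
  $\AAA^n$ in $(\PP^1)^n$. Choose a resolution $\pi:Y\to\overline V$ of the
  closure of $V$ in $(\PP^1)^n$ that is an isomorphism over the smooth locus of
  $V$ and such that $D:=\pi^{-1}(\Delta)_{\mathrm{red}}$ has simple normal
  crossings. Pulling back logarithmic forms and dualizing gives a morphism
  \begin{equation*}
    \cv O_Y(-K_Y-D)\to\pi^*{\textstyle\bigwedge^k}T_{(\PP^1)^n}(-\log\Delta),
  \end{equation*}
  whose image at a smooth point $\bt$ of $V$ is $\det T_\bt V$. At an integral
  point, the standard adelic metric on $T_{(\PP^1)^n}(-\log\Delta)$ is given by
  the lattice $\ZZ^n$ and the norm in the statement. The morphism has bounded
  norm at every place, and norm at most $1$ at almost all places. So the
  logarithm of the covolume is at most $h_{K_Y+D}(\bt)+O(1)$. Since $\bt$ is
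  integral, $h_D(\bt)\le m_\infty(D,\bt)+O(1)$. Now apply (V) with
  $A=\pi^*\cv O(1,\dots,1)$ and $\eps=1/n$.
\end{proof}

A \emph{tangent vector} at a solution $\bt$ of a system $F_1=\dots=F_k=0$ will
mean a vector $\bv\in\ZZ^n$ with $\nabla F_j(\bt)\cdot\bv=0$ for all $j$.

\begin{prop}\label{prop:tangent}
  Let $R\ge2$, and let $F_1,\dots,F_k\in\ZZ[t_1,\dots,t_n]$ have degree at most
  $d$ and coefficients of absolute value at most $R$. Let
  $\cv B=\prod_i[-R_i,R_i]$ with $1\le R_i\le R$. Let $\cv A\subset\cv B$ be a
  set of integral solutions, each of which has at most $J$ tangent vectors in
  $\cv B$. Then $|\cv A|\ll_{n,k,d,\eps}JR^\eps$.
\end{prop}

\begin{proof}
  \emph{Step 1.} Suppose that no point of $\cv A$ has a nonzero tangent vector
  in $R^\eps\cv B$. We claim that $|\cv A|\ll_{n,k,d,\eps}1$.

  Let $\bc\in\ZZ^l$ be the vector of all coefficients of the system, and fix an
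  integer $s>l+(l+1)/\eps$. Let $\cv Z\subset\ZZ^{l+sn}$ be the union of the
  sets $\{\bc\}\times\cv A^s$ over all data $(R,\bc,\cv B,\cv A)$ as in the
  claim. Suppose that its Zariski closure has a component $V$ of dimension at
  least $s$. Take a point of $\cv Z\cap(V\smallsetminus Z)$, with $Z$ as in
  Lemma~\ref{lem:covolume}, and data from which it arises. Give the lattice of
  integral vectors tangent to $V$ at this point the norm defined by the box
  $[-R,R]^l\times\cv B^s$. Its covolume is $\ll R$.

  The projection of this lattice to $\ZZ^l$ has covolume at least $R^{-l}$. The
  kernel has rank at least $s-l$ and consists of $s$-tuples of tangent vectors
  of the system, so its nonzero elements have norm at least $R^\eps$. By
  Minkowski's theorem, $R^{\eps(s-l)-l}\ll R$. Hence $R$ is bounded, and
  $\cv Z\cap(V\smallsetminus Z)$ is finite. This is impossible, as it is dense
  in $V$.

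  Therefore each $\cv A^s$ lies in a variety of dimension less than $s$ and of
  bounded degree. Apply to each of the $s$ factors a linear form that is
  injective on $\cv A$. We obtain a grid of side $|\cv A|$ in $\AAA^s$ on which
  a nonzero polynomial of bounded degree vanishes. This proves the claim.

  \emph{Step 2.} In general, we may assume that $1\le J\le(3R)^n$. Cover
  $R^\eps\cv B$ by translates of $\frac12\cv B$. We see that each point of
  $\cv A$ has at most $J'$ tangent vectors in $R^\eps\cv B$, with
  $J'\ll JR^{n\eps}$. Choose a prime $p\in[2J',4J']$. A nonzero tangent vector
  in $R^\eps\cv B$ is not of the form $p\bv'$, because $0,\bv',\dots,p\bv'$
  would be too many. By averaging, there is
  $\boldsymbol\xi\in\{0,\dots,p-1\}^n$ such that at least half of the points of
  $\cv A$ have no nonzero tangent vector $\bv\in R^\eps\cv B$ with
  $p\mid\boldsymbol\xi\cdot\bv$.

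  Sort these points by the residue $c\in\{0,\dots,p-1\}$ of
  $\boldsymbol\xi\cdot\bt$. For each $c$, add a variable $t_{n+1}$ and the
  equation $\boldsymbol\xi\cdot\bt=c+pt_{n+1}$. Step 1 applies to the new
  system, with $R$ replaced by a fixed power and $\eps$ by a fixed fraction of
  itself. Thus $|\cv A|\ll p\ll JR^{n\eps}$.
\end{proof}

\section{The spacing of roots of congruences}\label{sec:spacing}

Fix a positive integer $q$ and distinct
$\alpha_1,\dots,\alpha_r\in\ZZ[1/q]$. In this section,
$\ba=(a_1,\dots,a_r)$ runs over tuples of pairwise coprime positive integers
that are coprime to $q$, with $a_i\asymp A_i$. We put $m:=a_1\cdots a_r$ and
\begin{equation*}
  \theta(\ba):=\nu/m,\qquad\text{where }0\le\nu<m
  \text{ and }\nu\equiv\alpha_i\bmod a_i\text{ for all }i.
\end{equation*}
Moreover, $u$ runs over positive integers with $u\asymp Q$, where $u=Q=1$ if
$\iota=0$. Let $M:=A_1\cdots A_r$ and $A_*:=\max_iA_i$, and suppose that
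$A_i,Q\ge1$ and $M,Q\ll X$.

\begin{lemma}\label{lem:spacing}
  The number of $(u,\ba,\ba')$ with
  \begin{equation*}
    \gcd(u,m)=1,\qquad m\equiv m'\bmod u,\qquad
    \|u\theta(\ba)-u\theta(\ba')\|\le Q/M
  \end{equation*}
  is $\ll X^\eps(MQ+A_*^2)$.
\end{lemma}

\begin{proof}
  If $Q\ge M$, then $u$ and $m$ leave $O(1)$ choices for $m'$. So let $Q<M$,
  and put $T:=MQ$ and $I:=\lceil M/Q\rceil$. Multiplying $\theta$ by a common
  denominator of the $\alpha_i$, we may assume that $\alpha_i\in\ZZ$, at the
  cost of replacing $Q/M$ by $O(Q/M)$.

  A \emph{cell} is a set of pairs $(u,\ba)$ with $\gcd(u,m)=1$ for which $u$,
  the residue $m_0$ of $m$ modulo $u$, and the interval $[j_0/I,(j_0+1)/I)$
  containing the fractional part of $u\theta(\ba)$ are prescribed. It suffices
  to bound the sum of the squares of the sizes of the cells.

  We define three pairwise coprime integers $g_i\asymp G_i$ and three pairwise
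  independent linear forms $\ell_i(V,W)$. For $i\le r$, let $g_i:=a_i$ and
  $\ell_i:=W+\alpha_iV$. If $r=2$, let $g_3:=u$ and $\ell_3:=V$. Then
  $G_1G_2G_3=T$, and
  \begin{equation*}
    \Gamma(u,\ba):=\{(V,W)\in\ZZ^2\ :\ g_i^2\mid\ell_i(V,W)
    \text{ for }i=1,2,3\}
  \end{equation*}
  is a lattice of determinant $\asymp T^2$. Let $\lambda(u,\ba)\ll T$ be the
  length of its shortest nonzero vector. At the cost of a factor $X^\eps$, we
  may restrict all cells to the pairs with $\lambda(u,\ba)\asymp L$ for one
  value of $L$.

  \emph{Each cell has $\ll X^\eps T/L$ such elements.} They give solutions of
  \begin{equation*}
    m=a_1\cdots a_r=m_0+ul,\qquad \nu-\alpha_i=a_in_i,\qquad
    w=I(u\nu-jm)-j_0m
  \end{equation*}
  in the variables $a_i\ll A_i$, $j\ll Q$ and $m,l,\nu,n_i,w\ll M$. Write
  $\partial a_i,\partial m,\dots$ for the components of a tangent vector in
  this box, and put
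  \begin{equation*}
    V:=u\,\partial m,\qquad
    W:=u(m\,\partial\nu-\nu\,\partial m)-m^2\partial j .
  \end{equation*}
  Since $IW=m\,\partial w-w\,\partial m$, we have $V,W\ll T$. Moreover,
  $V=u^2\partial l$, and with $m_i:=m/a_i$ we find
  \begin{equation*}
    W+\alpha_iV=ua_i^2(m_i\,\partial n_i-n_i\,\partial m_i)-m^2\partial j .
  \end{equation*}
  Hence $(V,W)\in\Gamma(u,\ba)$, which leaves $O(T/L)$ possibilities for
  $(V,W)$.

  If $V=W=0$, then $\sum\partial a_i/a_i=0$ and
  $u\,\partial\nu=m\,\partial j$. By coprimality, $a_i\mid\partial a_i$ and
  $m\mid\partial\nu$. As $\partial a_i$ and $\partial\nu$ then determine the
  other components, there are $O(1)$ such vectors in the doubled box. So each
  $(V,W)$ comes from $O(1)$ tangent vectors, and
  Proposition~\ref{prop:tangent} gives the assertion.

  \emph{The number of pairs.} Let $(V,W)$ be a shortest vector of
  $\Gamma(u,\ba)$, and write $\ell_i(V,W)=k_ig_i^2$.

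  Suppose that some $k_i$ vanishes. Then the other two forms take nonzero
  values in a fixed ratio, so $L\gg(T/G_i)^2$. There are $O(T)$ pairs
  altogether. For such an $L$, the sum of squares is therefore
  $\ll X^\eps T^2/L\ll X^\eps G_i^2$. This is acceptable, since $Q^2\le T$.

  Otherwise, $0<|k_i|\ll L/G_i^2$ and $\sum c_ik_ig_i^2=0$ with fixed nonzero
  integers $c_i$. By \cite[Theorem 6]{BHB}, a ternary quadratic form whose
  matrix has determinant $\Delta\ne0$, and whose $2\times2$ minors have
  greatest common divisor $\Delta_0$, has
  $\ll|\Delta|^\eps(1+(T\Delta_0^{3/2}/|\Delta|)^{1/3})$ primitive zeros with
  $g_i\ll G_i$. Here $\Delta_0\ll\gcd(k_1k_2,k_1k_3,k_2k_3)$, and an Euler
  product shows that $\sum\Delta_0^{1/2}|k_1k_2k_3|^{-1-\eps}$ converges. With
  $K:=L^3/T^2$, the number of pairs is thus
  \begin{equation*}
    \ll X^\eps(K+T^{1/3}K^{2/3})\ll X^\eps L^2/T\ll X^\eps L .
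  \end{equation*}
  The sum of squares is then $\ll X^\eps T$.
\end{proof}

\begin{lemma}\label{lem:mean_square}
  Let $c(\ba)\ll X^\eps$ be arbitrary coefficients. For an integer $k$ and a
  Dirichlet character $\chi$, put
  \begin{equation*}
    \cv S(k,\chi):=\Bigg(\sum_{j\ge1}\Big|\sum_{\ba:\ j\mid m}
    c(\ba)\chi(m)e(k\theta(\ba))\Big|^2\Bigg)^{1/2}.
  \end{equation*}
  Then
  \begin{equation*}
    \sum_u\frac1{\varphi(u)}\sum_{\chi\bmod u}\ \sum_{0<|k|\le MX^\eps}
    \frac{\gcd(k,u)}u\,\cv S(k,\chi)^2
    \ll X^\eps M^2\left(1+\frac{A_*^2}{MQ}\right).
  \end{equation*}
\end{lemma}

\begin{proof}
  Fix $u$ and $d\mid u$, and consider the $k$ with $\gcd(k,u)=u/d$. They are of
  the form $k'u/d$ with $0<|k'|\le K:=MX^\eps d/u$, so we may assume that
  $K\ge1$. Majorize this range by $\psi(k'/K)$, where $\psi\ge0$ has Fourier
  transform supported in $[-1,1]$. Expand the square, and sum over $\chi$, $k'$
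  and $j$. Taking the weight $1/d$ into account, we obtain $O(X^\eps M/u)$
  times the number of $(\ba,\ba')$ with
  \begin{equation*}
    \gcd(u,m)=1,\qquad m\equiv m'\bmod u,\qquad
    \|(u/d)(\theta(\ba)-\theta(\ba'))\|\le1/K.
  \end{equation*}
  Multiply the last condition by $d$, sum over $d$ and $u$, and apply
  Lemma~\ref{lem:spacing}.
\end{proof}

\section{Passage to torsor coordinates}\label{sec:torsor}

Move the singular point of $S$ to $(0:0:0:1)$. Since $S$ is split, both tangent
planes there are rational, and $S$ has an equation
$x_0x_1x_3=F(x_0,x_1,x_2)$. By \cite{BW}, projection from the singular point
identifies $\tS$ with the following blow-up $\rho:\tS\to\PP^2$. We blow up the
points
\begin{equation*}
  (0:1:\alpha_i),\qquad(1:0:\beta_j)\qquad(1\le i,j\le r),
\end{equation*}
where the $\alpha_i$ are distinct rational numbers, and so are the $\beta_j$.
This gives curves $\cv A_i$, $\cv B_j$. If $\iota=1$, we also blow up
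$(0:0:1)$, giving $\cv E_0$, and then the point where $\cv E_0$ meets a line
$x_0=\gamma x_1$ with $\gamma\in\QQ^\times$, giving $\cv D$. Let $\cv E_1$,
$\cv E_2$, $\cv C_{ij}$ and (if $\iota=1$) $\cv G$ be the strict transforms of
the lines
\begin{equation*}
  x_0=0,\qquad x_1=0,\qquad x_2=\alpha_ix_1+\beta_jx_0,\qquad x_0=\gamma x_1 .
\end{equation*}
The $\cv E_i$ are the $(-2)$-curves, and the others are the lines of $S$. If
$\iota=0$, we read $\cv E_0=\cv D=0$. With $\cv L:=\rho^*\{x_0=0\}$, we have
\begin{equation}\label{eq:classes}
  \begin{gathered}
    \cv L=\cv E_0+\cv D+\cv E_1+\textstyle\sum\cv A_i
    \sim\cv E_0+\cv D+\cv E_2+\sum\cv B_j,\\
    \cv C_{ij}\sim\cv L-\cv A_i-\cv B_j,\qquad
    \cv G\sim\cv L-\cv E_0-2\cv D .
  \end{gathered}
\end{equation}
The nonzero divisors among $\cv L,\cv E_0,\cv D,\cv A_i,\cv B_j$ form a basis
of $\Pic\tS$. The form
\begin{equation*}
  \omega:=\mathrm d\log(x_1/x_0)\wedge\mathrm d(x_2/x_0)
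\end{equation*}
has divisor $-(\cv L+\cv E_0+\cv E_1+\cv E_2)$.

Let $\ZZ_\Sigma$ be the ring of $\Sigma$-integers. We take $\Sigma\ne\emptyset$
so large that $\alpha_i,\beta_j\in\ZZ_\Sigma$, that $\gamma$ and the nonzero
differences $\alpha_i-\alpha_j$, $\beta_i-\beta_j$ are units, and that the
metric defining $H$ comes, outside $\Sigma$, from the same blow-up over
$\ZZ_\Sigma$.

These properties are preserved by the substitutions
$x_1\mapsto\varsigma x_1$, $x_2\mapsto\varsigma'x_2+z_0x_0$ with
$\varsigma,\varsigma'\in\ZZ_\Sigma^\times$ and $z_0\in\ZZ_\Sigma$. By a
partition of unity, it is therefore enough to count the points with $x_1/x_0>0$
in a set
\begin{equation*}
  \Omega=\{x_1/x_0\in\kappa+q\ZZ_p,\ x_2/x_0\in\ZZ_p
  \text{ for all }p\in\Sigma\}\subset\prod_{p\in\Sigma}U(\QQ_p).
\end{equation*}
Here $\Sigma$ is the set of prime factors of $q$, and $\kappa$ is an integer
coprime to $q$. Subdividing further, we may assume that
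$q\alpha_i,q\beta_j\in\ZZ$.

Represent such a point $P$ by a primitive integral vector $(x_0,x_1,z)$ with
$x_0,x_1>0$. Then $x_0x_1$ is coprime to $q$. Taking greatest common divisors
in $\ZZ_\Sigma$, as positive integers coprime to $q$, we define
\begin{equation}\label{eq:coordinates}
  \begin{gathered}
    \sigma:=\gcd(x_0,x_1)^\iota,\quad x:=x_0/\sigma,\quad y:=x_1/\sigma,\quad
    u:=\gcd(\sigma,x-\gamma y),\\
    a_i:=\gcd(x_0,z-\alpha_ix_1),\qquad b_j:=\gcd(x_1,z-\beta_jx_0),
  \end{gathered}
\end{equation}
where $u=1$ if $\iota=0$. The $a_i$ are pairwise coprime and coprime to $x_1$,
and similarly for the $b_j$. So with $m:=\prod a_i$ and $n:=\prod b_j$ we can
write
\begin{equation}\label{eq:e}
  \sigma=e_0u,\qquad x=e_1m,\qquad y=e_2n .
\end{equation}
The integers $e_i,u,a_i,b_j$ are the torsor coordinates of $P$ for the curves
$\cv E_i,\cv D,\cv A_i,\cv B_j$: at $p\notin\Sigma$, their valuations are the
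intersection multiplicities of $P$ with these curves. Consequently,
\begin{equation}\label{eq:height}
  H(P)=x_0e_0e_1e_2\prod_{v\in\Sigma\cup\{\infty\}}\|\omega(P)\|_v .
\end{equation}
Let $\bv:=(e_0,e_1,e_2,u,\ba,\bb)$, omitting $e_0=u=1$ if $\iota=0$. In both
cases, $\bv$ has eight entries.

We call $\mathbf V=(E_0,E_1,E_2,Q,A_1,\dots,A_r,B_1,\dots,B_r)$ an
\emph{$\eta$-interior box of size $X$} if the following two conditions hold,
where $M:=\prod A_i$, $N:=\prod B_j$, and $E_0=Q=1$ if $\iota=0$.
\begin{enumerate}
\item $E_0QE_1M=E_0QE_2N=X$.
\item The numbers $E_1,E_2,A_i,B_j,X/(A_iB_j)$ are at least $X^\eta$. If
  $\iota=1$, so are $E_0$, $Q$ and $E_1M/Q$.
\end{enumerate}
By \eqref{eq:classes}, these are the sizes of the heights attached to the
negative curves.

A \emph{weight} on the box is a function $W(\bv,z)=W_0(\bv/\mathbf V,z/X)$,
where $W_0$ is smooth with compact support in $\RR_{>0}^8\times\RR$, and where
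the forms $z-\alpha_ix_1-\beta_jx_0$ do not vanish on the support. Implied
constants may depend on the support of $W_0$ and on bounds for its derivatives.
Let
\begin{equation*}
  \cv M(W):=\sum_PW(\bv,z),\qquad
  \cv I(W):=\int W(\bv,z)\frac{\dd\bv\dd z}{umn},\qquad Y:=XE_0E_1E_2,
\end{equation*}
where $P$ runs over the rational points in $\Omega$ with $x_1/x_0>0$. Note that
$\cv I(W)\ll Y$.

\begin{prop}\label{prop:box}
  For $0<\eta\le1/2$ and every weight $W$ on an $\eta$-interior box of size
  $X$, we have
  \begin{equation*}
    \cv M(W)=\mathfrak S\,\cv I(W)+O(YX^{-\eta/8}),
  \end{equation*}
  where
  \begin{equation*}
    \mathfrak S:=\frac1q\prod_{p\mid q}\left(1-\frac1p\right)^7
    \prod_{p\nmid q}\left(1-\frac1p\right)^7
    \left(1+\frac7p+\frac1{p^2}\right).
  \end{equation*}
\end{prop}

\section{Summations}

In this section we prove Proposition~\ref{prop:box}. With $A_*:=\max A_i$ and
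$B_*:=\max B_j$, put
\begin{equation*}
  \Lambda_1:=\frac{A_*^2}{MQ},\qquad\Lambda_2:=\frac{B_*^2}{NQ},\qquad
  E:=E_0^2E_1E_2=\frac{X^2}{Q^2MN}.
\end{equation*}
We have
\begin{equation}\label{eq:always}
  E\ge X^{2\eta},\qquad
  \Lambda_1\Lambda_2/E=(A_*B_*/X)^2\le X^{-2\eta}.
\end{equation}
We call the box \emph{balanced} if $\Lambda_1,\Lambda_2\le EX^{-\eta}$.

\subsection{The first summation over $z$}
Expanding in a Fourier series, we may assume that $W$ is a product of smooth
functions of the single variables $\sigma,x,y,u,a_i,b_j$ and of a function
$\psi(z/X)$. This is permissible because our estimates depend polynomially on
finitely many derivatives.

By M\"obius inversion, the factor belonging to $a_i$ equals
$\sum_{a\mid a_i}c_i(a)$, where $c_i(a)\ll a^\eps$ vanishes unless
$a\gg A_i$. We do the same for $b_j$ and $u$. Until we undo this inversion in
Lemma~\ref{lem:main_term}, the letters $a_i,b_j,u$ denote these divisors of the
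numbers \eqref{eq:coordinates}, and $e_0,e_1,e_2$ are defined from them by
\eqref{eq:e}. The conditions of summation become the \emph{coprimality
  conditions}
\begin{equation}\label{eq:coprime}
  \begin{gathered}
    \gcd(\sigma xy,q)=\gcd(m,\sigma y)=\gcd(n,\sigma x)=1,\\
    \gcd(a_i,a_j)=\gcd(b_i,b_j)=1\text{ for }i\ne j,\\
    \gcd(x,y)=\gcd(u,xy)=1\text{ if }\iota=1,
  \end{gathered}
\end{equation}
the congruences
\begin{equation}\label{eq:congruence}
  y\equiv\kappa x\bmod q,\qquad x\equiv\gamma y\bmod u,
\end{equation}
and the conditions
\begin{equation*}
  z\equiv\nu_1x_1+\nu_2x_0\bmod mn,\qquad\gcd(z,g)=1 .
\end{equation*}
Here $g:=\gcd(x_0,x_1)=\sigma\gcd(e_1,e_2)$, and $\theta_1(\ba)=\nu_1/m$,
$\theta_2(\bb)=\nu_2/n$ are the fractions of Section~\ref{sec:spacing} for the
$\alpha_i$ and the $\beta_j$.

Since $g$ is coprime to $mn$, Poisson summation evaluates the sum over $z$ as
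\begin{equation}\label{eq:poisson}
  \sum_{d\mid g}\mu(d)\frac X{dmn}\sum_{h\in\ZZ}
  \widehat\psi\left(\frac{hX}{dmn}\right)
  e\big(k_1\theta_1(\ba)+k_2\theta_2(\bb)\big),
\end{equation}
with the integers $k_1:=h\sigma e_2/d$ and $k_2:=h\sigma e_1/d$. We detect
\eqref{eq:congruence} by the characters $\chi$ modulo $qu$.

To bound error terms, we split the variables into $O(X^\eps)$ dyadic ranges,
whose sizes we mark with a tilde. They satisfy
\begin{equation}\label{eq:tilde}
  \begin{gathered}
    \tilde A_i\gg A_i,\qquad\tilde B_j\gg B_j,\qquad\tilde Q\gg Q,\\
    \tilde E_0\tilde Q\asymp E_0Q,\qquad\tilde E_1\tilde M\asymp E_1M,\qquad
    \tilde E_2\tilde N\asymp E_2N .
  \end{gathered}
\end{equation}

We remove coprimality conditions by the following inequality. For complex
numbers $\xi_m,\xi'_n$ and positive integers $m,n,l,l'\le X^{O(1)}$,
\begin{equation}\label{eq:separate}
  \Big|\sum_{\substack{\gcd(m,n)=1\\\gcd(m,l)=\gcd(n,l')=1}}\xi_m\xi'_n\Big|^2
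  \ll X^\eps\sum_j\Big|\sum_{j\mid m}\xi_m\Big|^2
  \cdot\sum_j\Big|\sum_{j\mid n}\xi'_n\Big|^2 .
\end{equation}
It follows from three M\"obius inversions and Cauchy's inequality in the common
divisor of $m$ and $n$.

\subsection{The nonzero frequencies}
\begin{lemma}\label{lem:nonzero}
  The terms with $h\ne0$ contribute
  \begin{equation*}
    \ll X^\eps Y\big((1+\Lambda_1)(1+\Lambda_2)/E\big)^{1/2}.
  \end{equation*}
\end{lemma}

\begin{proof}
  We may truncate \eqref{eq:poisson} at $|h|\le d\tilde M\tilde NX^{\eps-1}$.
  Then $0<|k_1|\le\tilde MX^\eps$ and $0<|k_2|\le\tilde NX^\eps$. By Mellin
  inversion, at the cost of a factor $X^\eps$, we separate $m$ and $n$ from
  each other and from the other variables in the smooth factors. We absorb the
  characters modulo $q$ into the coefficients. By \eqref{eq:separate}, it
  remains to bound
  \begin{equation*}
    \frac{X^{1+\eps}}{\tilde M\tilde N}\sum_{e_0,e_1,e_2,u,d,h}
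    \frac1{d\varphi(u)}\sum_{\chi\bmod u}
    \cv S_1(k_1,\chi)\,\cv S_2(k_2,\overline\chi),
  \end{equation*}
  where $\cv S_1,\cv S_2$ are as in Lemma~\ref{lem:mean_square}.

  We apply Cauchy's inequality and consider the factor containing $\cv S_1$.
  Since $dk_1=he_0ue_2$, the values of $u,d,k_1$ determine $h,e_0,e_2$ up to
  $O(X^\eps)$ choices, and there are $O(\tilde E_1)$ choices for $e_1$. Also,
  $d\ll X$ is a multiple of $u/\gcd(k_1,u)$, so the sum of $1/d$ is
  $\ll X^\eps\gcd(k_1,u)/u$. By Lemma~\ref{lem:mean_square}, this factor is
  \begin{equation*}
    \ll X^\eps\tilde M^2\tilde E_1
    \left(1+\frac{\tilde A_*^2}{\tilde M\tilde Q}\right)
    \ll X^\eps\tilde M^2E_1(1+\Lambda_1).
  \end{equation*}
  The last step uses \eqref{eq:tilde} and $\tilde A_i/\tilde M\ll A_i/M$. The
  other factor is symmetric. We conclude by noting that
  $X(E_1E_2)^{1/2}=YE^{-1/2}$.
\end{proof}

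\subsection{The remaining summations}
\begin{lemma}\label{lem:characters}
  The terms with $h=0$ and $\chi$ nonprincipal contribute
  $\ll YX^{\eps-\eta/3}$.
\end{lemma}

\begin{proof}
  Consider the characters of conductor $\asymp R$, where $R\ll\tilde Q$. For
  each primitive character, the weights $1/\varphi(qu)$ of the characters that
  it induces add up to $O(X^\eps/R)$.

  If $R\le X^{\eta/3}$, we sum over $e_1$ first. After M\"obius inversion and
  partial summation, this sum is $O(X^\eps R)$. There are $O(R^2)$ primitive
  characters, so the total is
  $\ll X^{1+\eps}\tilde E_0\tilde E_2R^2\ll X^\eps YR^2/E_1$.

  If $R>X^{\eta/3}$, we may assume that $\iota=1$, so that $g=\sigma$. We
  remove the conditions \eqref{eq:coprime} that link $\sigma$, $u$, $(e_1,\ba)$
  and $(e_2,\bb)$ as in \eqref{eq:separate}. Then we apply the multiplicative
  large sieve \cite[Theorem 7.13]{IK} to the sums over $x$ and over $y$, which
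  have length $O(X_1)$ with $X_1:=E_1M$. The total is
  \begin{equation*}
    \ll\frac{X^{1+\eps}\tilde E_0}{\tilde M\tilde N}\cdot
    \frac{(R^2+X_1)X_1}R
    \ll X^{1+\eps}\tilde E_0\tilde E_1\tilde E_2
    \left(\frac{\tilde Q}{X_1}+\frac1R\right)
    \ll X^\eps Y\left(\frac Q{X_1}+\frac1R\right).
  \end{equation*}
  Both bounds suffice, because the box is $\eta$-interior.
\end{proof}

\begin{lemma}\label{lem:main_term}
  The terms with $h=0$ and $\chi$ principal contribute
  $\mathfrak S\,\cv I(W)+O(YX^{-\eta/4})$.
\end{lemma}

\begin{proof}
  These terms carry the weight $\varphi(g)/(g\varphi(qu)mn)$, subject only to
  \eqref{eq:coprime}. We undo the M\"obius inversions in $a_i,b_j,u$ one prime
  at a time, and obtain
  \begin{equation*}
    \frac1{\varphi(q)}\sum_\bv\frac{\vartheta(\bv)}{umn}\int W(\bv,z)\dd z,
    \qquad\vartheta(\bv):=\prod_p\vartheta_p(J_p(\bv)),
  \end{equation*}
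  where $J_p(\bv)$ is the set of entries of $\bv$ divisible by $p$. For
  $p\mid q$, we have $\vartheta_p(J)=1$ if $J=\emptyset$, and
  $\vartheta_p(J)=0$ otherwise. For $p\nmid q$,
  \begin{equation*}
    \vartheta_p(J)=
    \begin{cases}
      1&\text{if }J=\emptyset,\{a_i\},\{b_j\},\{u\},\\
      1-r/p&\text{if }J=\{e_1\},\{e_2\},\\
      1-2/p&\text{if }J=\{e_0\},\\
      1-1/p&\text{if }J=\{e_1,a_i\},\{e_2,b_j\},
      \{e_0,e_1\},\{e_0,e_2\},\{e_0,u\},\\
      1-1/p&\text{if }J=\{e_1,e_2\}\text{ and }\iota=0,\\
      0&\text{otherwise.}
    \end{cases}
  \end{equation*}

  Write $\vartheta=1*\vartheta'$ as a convolution in eight variables. Since
  $\vartheta_p(J)=1+O(1/p)$ for $|J|=1$, the series
  $\sum|\vartheta'(\mathbf d)|(d_1\cdots d_8)^{-3/4}$ converges. Each variable
  has size at least $X^\eta$. So we may replace the sum by an integral and
  $\vartheta$ by its mean value, with an error $O(YX^{-\eta/4})$.

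  The local factor of the mean value is
  $\sum_Jp^{-|J|}(1-1/p)^{8-|J|}\vartheta_p(J)$. For $p\mid q$, this is
  $(1-1/p)^8$. For $p\nmid q$ and either value of $\iota$, the values of
  $\vartheta_p$ on singletons add up to $8-6/p$, and seven pairs have the value
  $1-1/p$. So the factor is $(1-1/p)^7(1+7/p+1/p^2)$.
\end{proof}

By \eqref{eq:always} and the last three lemmas, every weight on a balanced
$\eta$-interior box satisfies
\begin{equation}\label{eq:balanced}
  \cv M(W)=\mathfrak S\,\cv I(W)+O(YX^{-\eta/4}).
\end{equation}

\subsection{Unbalanced boxes}
By symmetry, we may assume that $A_*=A_1$ and $\Lambda_1>EX^{-\eta}$. In
particular, $\Lambda_1\ge X^\eta$. We use the conic bundle given by the lines
through $(0:1:\alpha_1)$. Put $T:=X/A_1$ and
\begin{equation*}
  d:=\frac{x_0}{a_1}=\sigma e_1a_2\cdots a_r,\qquad
  k:=\frac{z-\alpha_1x_1}{a_1},\qquad L_j:=k-\beta_jd .
\end{equation*}
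Then $d$ and $k$ are coprime in $\ZZ_\Sigma$, so $d,L_1,\dots,L_r$ are pairwise
coprime. We have $a_1L_j=z-\alpha_1x_1-\beta_jx_0$, and hence
$b_j=\gcd(x_1,L_j)$ and $|L_j|\asymp T$ on the support of $W$. The polydisc
$\Omega$ does not meet $\cv C_{1j}$, so the valuations of $L_j$ at the primes
in $\Sigma$ are constant. Thus
\begin{equation}\label{eq:fibres}
  |L_j|=\lambda_jb_jc_j,
\end{equation}
with constants $\lambda_j\in\ZZ_\Sigma^\times$ and positive integers $c_j$
coprime to $q$.

A \emph{base point} is a tuple $\bw=(e_0,e_1,u,a_2,\dots,a_r,k,\bb,\bc)$ such
that all entries except $k$ are positive integers coprime to $q$, and such that
$k+\alpha_1\kappa d\in\ZZ$, $\gcd(d,k)=1$, and \eqref{eq:fibres} holds. Every
point that we count is determined by its base point and by $(a_1,e_2)$.
Exchanging $b_j$ and $c_j$, for any $j$, permutes the base points.

\begin{lemma}\label{lem:conic}
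  There is a function $\delta(\bw)$, independent of $W$ and invariant under
  each exchange of $b_j$ and $c_j$, such that
  \begin{equation*}
    \cv M(W)=\sum_\bw\delta(\bw)\iint W\dd a_1\dd e_2
    +O\big(X^\eps Y(\Lambda_1^{-1}+E_2^{-1})\big).
  \end{equation*}
\end{lemma}

\begin{proof}
  Fix $\bw$. We must count the pairs $(a_1,e_2)$ for which
  \begin{equation*}
    (a_1d,\ \sigma e_2n,\ a_1k+\alpha_1\sigma e_2n)
  \end{equation*}
  is primitive, lies in $\Omega$, and has the given coordinates
  \eqref{eq:coordinates}. This is a condition on $(a_1,e_2)\in\ZZ_p^2$ for each
  $p$. Let $\delta(\bw)$ be the product of the measures of these conditions.
  There are three cases.
  \begin{enumerate}
  \item If $p\nmid qdL_1\cdots L_r$, then $p$ must not divide both $a_1$ and
    $e_2$.
  \item If $p\mid b_jc_j$, we need $p\nmid a_1$ if $p\mid b_j$, and
    $p\nmid e_2$ if $p\mid c_j$.
  \item If $p\mid qd$, the condition involves $\bb,\bc$ only through the
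    product $e_2n$, and $n$ is a $p$-adic unit.
  \end{enumerate}
  In each case, the measure is unchanged when $b_j$ and $c_j$ are exchanged.

  The characteristic function of each local condition is a signed sum of $O(1)$
  characteristic functions of lattices. So our count is a signed sum over
  $O(X^\eps)$ lattices in $\ZZ^2$ and over their multiples by squarefree
  integers $l$, which account for case (1). If there are any solutions, then
  $e_2$ determines $a_1$ modulo $ua_2\cdots a_r\asymp A_1/\Lambda_1$, and we
  may assume that each lattice satisfies this congruence.

  The sum of $W$ over a lattice with basis $(g_1,0),(*,g_2)$ is
  \begin{equation*}
    \frac1{g_1g_2}\iint W\dd a_1\dd e_2
    +O\left(\frac{A_1}{g_1}+\frac{E_2}{g_2}\right).
  \end{equation*}
  Here $g_1\gg lA_1/\Lambda_1$ and $g_2\ge l$. We sum over $l\ll X$ and then
  complete the sum in the main term. The error is $O(X^\eps(\Lambda_1+E_2))$
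  for each base point. Finally, $O(X^\eps T^2)$ base points meet the support of
  $W$, and $T^2\Lambda_1E_2=Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:box}]
  By \eqref{eq:balanced}, only the present case remains. Let $\bw\mapsto\bw'$
  exchange $b_j$ and $c_j$ for all $j$ with $B_j^2>T$, and let
  $n':=\prod b_j'$. Consider the map
  \begin{equation*}
    (\bw,a_1,e_2)\mapsto(\bw',\ Xa_1,\ Xe_2n/n'),
  \end{equation*}
  which extends to real variables by \eqref{eq:fibres}. It multiplies
  $(x_0,x_1,z)$ by $X$. It takes our box to the box of size $X':=X^2$ with
  \begin{equation*}
    A_1':=XA_1,\qquad B_j':=\min\{B_j,T/B_j\},\qquad E_2':=XE_2N/N',
  \end{equation*}
  and with the other entries unchanged. Since $X^\eta\le B_j'\le T^{1/2}$ and
  $N'\le N$, the new box is $(\eta/2)$-interior.

  It is also balanced. Indeed, $\Lambda_2'/E'\le B_*'/E_2'\le X^{-1/2}$, and
  \begin{equation*}
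    \frac{\Lambda_1'}{E'}=\frac{QN'}{T^2}\le QT^{r/2-2}.
  \end{equation*}
  The right-hand side equals $T^{-1/2}$ if $\iota=0$, and it equals
  $Q/T\le1/E_0$ if $\iota=1$. In both cases it is at most $X^{-\eta}$.

  Define $W'$ to take, at the image of a point, the value of $(n'N/nN')W$ at
  that point. In the rescaled variables, our map and its inverse have bounded
  derivatives on the relevant supports. So $W'$ is a weight on the new box,
  uniformly in the box. Put $\varrho:=X^2N/N'$. Then $Y'=\varrho Y$, and the
  integral of $W'$ over the fibre above $\bw'$ is $\varrho$ times the integral
  of $W$ over the fibre above $\bw$. Applying Lemma~\ref{lem:conic} to $W$ and
  to $W'$, we get
  \begin{equation*}
    \cv M(W')=\varrho\,\cv M(W)+O(\varrho YX^{\eps-\eta}).
  \end{equation*}
  On the other hand, $\mathrm dz=a_1\dd k$. So the measure in $\cv I$ is the
  product of $\mathrm da_1\dd e_2$, of the measures $\mathrm db_j/b_j$, and of
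  a measure in the variables that our map fixes. Hence
  $\cv I(W')=\varrho\,\cv I(W)$. The proposition follows from
  \eqref{eq:balanced} for $W'$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By linearity and approximation from above and below, we may assume that $\Phi$
is the product of the characteristic function of a set $\Omega$ as in
Section~\ref{sec:torsor} and of a smooth function $\Phi_\infty\ge0$ supported
in $x_1/x_0>0$. We may also assume that $\|\omega\|_p$ is constant on $\Omega$
for each $p\in\Sigma$.

Let $\bt(P)\in(\Pic\tS)^\vee\otimes\RR$ take the values
$\log x_0,\log e_0,\log u,\log a_i,\log b_j$ on
$\cv L,\cv E_0,\cv D,\cv A_i,\cv B_j$. On the support of $\Phi$, we have
$\bt(P)=\mathbf h(P)+O(1)$. The real variables $(\bv,z)$ correspond bijectively
to $(\bt,x_1/x_0,z/x_0)$. The change of variables from $\log\bv$ to
$(\bt,\log(x_1/x_0))$ is unimodular, so
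\begin{equation*}
  \frac{\dd\bv\dd z}{umn}=x_0e_0e_1e_2\,|\omega|_\infty\dd\bt .
\end{equation*}
The local Tamagawa measures are $|\omega|_v/\|\omega\|_v$. The set $\Omega$ has
volume $1/q$ for $\prod_{p\in\Sigma}|\omega|_p$. For $p\notin\Sigma$, the total
mass is $p^{-2}|\tS(\mathbb F_p)|=1+7/p+1/p^2$. In view of \eqref{eq:height},
the main term in Proposition~\ref{prop:box} is therefore the integral against
$H\dd\bt\dd\tau$, restricted to $\Omega$. Here
$\log H-\langle\bt,-K_\tS\rangle$ is a continuous function of the real point.

Cut $\RR^7$ into unit cubes. By \eqref{eq:classes} and the hypothesis on
$\cv K$, there is an $\eta>0$ such that all but finitely many of the cubes
within bounded distance of $\cv K$ give $\eta$-interior boxes. For a cube
containing $\bt_0$, we have $Y\asymp\exp\langle\bt_0,-K_\tS\rangle$. We
approximate the characteristic functions of the cube and of the condition
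$H\le B$ by smooth functions, from above and below. By
Proposition~\ref{prop:box}, the sum of $\Phi(P)$ over the points with
$\bt(P)$ in the cube and $H(P)\le B$ equals the corresponding integral, up to
an error that is $o(Y)$ uniformly as $Y\to\infty$.

The sum of $Y$ over the relevant cubes is $O(B(\log B)^6)$. The cubes within
bounded distance of the boundary of $\cv K$ contribute $O(B(\log B)^5)$. So the
sum in Theorem~\ref{thm:main} is
\begin{equation*}
  \int\Phi\int_{\bt\in\cv K,\ H\le B}H\dd\bt\dd\tau+o(B(\log B)^6).
\end{equation*}
The inner integral is $\alpha(\cv K)B(\log B)^6+O(B(\log B)^5)$, uniformly on
the support of $\Phi$. This proves Theorem~\ref{thm:main}.

The complement of $U$ has measure zero at every place. So we can choose
$0\le\Phi\le1$ and $\cv K$ with $\alpha(\cv K)\int\Phi\dd\tau$ arbitrarily
close to $c_{S,H}$, which proves Corollary~\ref{cor:main}.

\end{document}
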